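\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lxi}{\underline{\xi}}
\newcommand{\uxi}{\overline{\xi}}

\begin{document}

\title{\textbf{A sharp criterion for convergence in bistable reaction-diffusion equations with initial data vanishing at infinity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the large-time behavior of nonnegative solutions of $u_t=u_{xx}+f(u)$ on the line whose initial data vanish at infinity. Matano and Pol\'a\v{c}ik proved that every bounded solution of this kind approaches a set of steady states. We show that it need not converge to a single one, even if $f$ is smooth and bistable and the solution decays at infinity uniformly in time. For bistable reactions with positive mass that are nonincreasing near $0$, we prove that all these solutions converge if and only if $s\ln|f(s)|$ is integrable at $s=0$. When this condition fails, a solution on the threshold between extinction and propagation can follow a ground state whose center drifts to infinity, or sweeps any prescribed closed interval forever. For reactions behaving like $-\exp(-s^{-\gamma})$ near $0$, convergence fails exactly when $\gamma\ge2$.
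\end{abstract}

\section{Introduction}

Bistable reaction-diffusion equations are basic models for populations with a strong Allee effect and for the nucleation of a new phase. Small initial data go extinct and large ones propagate~\cite{AW,FM}. The solutions on the border between these two behaviors have received much attention; see~\cite{ADHR} for recent results and references. They are also a natural test for a general question on parabolic equations in unbounded domains: does a bounded solution converge to a steady state?

Consider the Cauchy problem
\begin{equation}\label{eq}
u_t=u_{xx}+f(u),\quad t>0,\ x\in\R,\qquad u(0,\cdot)=u_0,
\end{equation}
with $f(0)=0$. Let $\omega(u)$ be the set of locally uniform limits of $u(t_n,\cdot)$ along sequences $t_n\to+\infty$. A bounded solution is \emph{convergent} if $\omega(u)$ is a single steady state, and \emph{quasiconvergent} if $\omega(u)$ consists of steady states.

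For nonnegative compactly supported data the answer is known. After results of Feireisl~\cite{Fe}, Fa\v{s}angov\'a~\cite{Fa} and Zlato\v{s}~\cite{Z} for particular classes of reactions or data, Du and Matano~\cite{DM} proved that every bounded solution is convergent, for any locally Lipschitz $f$. Du and Pol\'a\v{c}ik~\cite{DP} extended this theorem to higher dimensions under a nondegeneracy condition.

Less is known in the space $C_0(\R)$ of continuous functions vanishing at infinity. Pol\'a\v{c}ik~\cite{P15,P16} found sign-changing data in $C_0(\R)$ whose solutions are not quasiconvergent. For \emph{nonnegative} data in $C_0(\R)$, Matano and Pol\'a\v{c}ik~\cite{MP1} proved that all bounded solutions are quasiconvergent. They obtained convergence under further conditions on $u_0$~\cite{MP1} and for generic $f$~\cite{MP2}, and these works also cover bistable reactions with $f'(0)<0$. Muratov and Zhong~\cite{MZ} treated some bistable reactions with $f'(0)=0$, for symmetric decreasing data in $L^2(\R)$. Pauthier and Pol\'a\v{c}ik~\cite{PP1,PP2} proved quasiconvergence for wide classes of data having limits at $\pm\infty$. These results are surveyed in~\cite{P17} and~\cite[Section~1.1]{PP2}.

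To our knowledge, it has remained open whether quasiconvergence can be replaced by convergence in the theorem of Matano and Pol\'a\v{c}ik. Equivalently, the question is whether compact support can be replaced by decay at infinity in the theorem of Du and Matano. There are two difficulties. The reflection argument of~\cite{DM} does not apply to general data in $C_0(\R)$, and when $f'(0)=0$ the linearization at a ground state has no spectral gap.

In this paper we show that the answer is negative, and we determine exactly when convergence fails in the following class of reactions. Throughout, $f\in C^1([0,+\infty))$ is bistable with positive mass: for some $\theta\in(0,1)$,
\begin{equation}\label{f1}
\left\{\begin{array}{l}
f(0)=f(\theta)=f(1)=0,\qquad \int_0^1f(s)\,ds>0,\\[1mm]
f<0\ \text{in }(0,\theta)\cup(1,+\infty),\qquad f>0\ \text{in }(\theta,1).
\end{array}\right.
\end{equation}
We also assume that
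\begin{equation}\label{f2}
f'\le0\ \text{in }[0,s_0]\quad\text{for some }s_0\in(0,\theta).
\end{equation}
No zero of $f$ is required to be simple. The behavior of the solutions is decided by
\begin{equation}\label{Lambda}
\Lambda(f):=\int_0^{s_0}s\,\big|\ln|f(s)|\big|\,ds\in(0,+\infty].
\end{equation}
If $\Lambda(f)$ is finite, we prove convergence without any assumption of symmetry, monotonicity or decay rate on the data. If $\Lambda(f)$ is infinite, we first prove that a difference between the two tails of the initial datum drives a threshold solution to infinity. We then use this drift to construct solutions that do not converge.

\section{Main results}

\subsection{Ground state and threshold solutions}

Set $W(s)=-\int_0^sf$, and let $\theta^*\in(\theta,1)$ be defined by $W(\theta^*)=0$. The \emph{ground state} $Q$ is the solution of
$$Q''+f(Q)=0\ \text{in }\R,\qquad Q(0)=\theta^*,\quad Q'(0)=0.$$
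It is positive and even, it decreases to $0$ in $[0,+\infty)$, and $Q'^2=2W(Q)$. We have $Q'\in L^1(\R)\cap H^1(\R)$, but $Q$ itself may decay very slowly.

\medskip
\noindent\textbf{Notations.} Let $\X$ be the set of bounded continuous functions $u_0\ge0$ such that $\limsup_{|x|\to\infty}u_0(x)<\theta$, with the uniform distance. It contains all nonnegative functions of $C_0(\R)$. A solution \emph{goes extinct} if it tends to $0$ uniformly, and \emph{propagates} if it tends to $1$ locally uniformly. If $u_0\in\X$ and neither happens, we call $u$ a \emph{threshold solution} and $u_0$ a \emph{threshold datum}. A function is \emph{unimodal} if it is nondecreasing on the left of some point and nonincreasing on its right. A \emph{peak} of $u(t,\cdot)$ is a point where $u\ge\theta$ and $u_x=0$.

\begin{proposition}\label{proTHR}
Let $u$ be a threshold solution.
\begin{itemize}
\item[(i)] For large $t$, the peaks form finitely many $C^1$ curves $\xi_1(t)<\dots<\xi_k(t)$, with $k\ge1$. As $t\to+\infty$, one has $u(t,\xi_j(t)+\cdot)\to Q$ in $C^2_{\rm loc}(\R)$, $\dot\xi_j\to0$ and $\xi_{j+1}-\xi_j\to+\infty$.
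\item[(ii)] If $k=1$, we say that $u$ has a \emph{single bump}, with \emph{center} $\xi=\xi_1$. In this case
\begin{equation}\label{bump}
\|u(t,\cdot)-Q(\cdot-\xi(t))\|_{L^\infty(\R)}\to0\quad\text{as }t\to+\infty.
\end{equation}
If $u_0$ is unimodal, then $u$ has a single bump.
\item[(iii)] Two single-bump threshold solutions $u\le\tilde u$ coincide.
\end{itemize}
\end{proposition}

This proposition is a variant of results in~\cite{DM,MP1}, adapted to our hypotheses. The problem is to describe the motion of the peaks.

\subsection{Convergence}

\begin{theorem}\label{thmCV}
Assume that $\Lambda(f)<+\infty$, and let $u_0\in\X$. Then the solution of~\eqref{eq} goes extinct, or propagates, or converges uniformly in $\R$ to $Q(\cdot-a)$ for some $a\in\R$.
\end{theorem}

The hypothesis holds whenever $|f(s)|\ge s^p$ near $0$ for some $p$. In particular, the theorem applies to every $f$ that satisfies~\eqref{f1} and is analytic at $0$.

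\subsection{Drift and non-convergence}

When $\Lambda(f)=+\infty$, a bump with one thick tail and one thin tail travels an infinite distance towards the thick one.

\begin{theorem}\label{thmDRIFT}
Assume that $\Lambda(f)=+\infty$. Let $u_0$ be a unimodal threshold datum such that $u_0-Q\in L^2(-\infty,0)$ and $u_0(x)=0$ for all large $x>0$. Then $\xi(t)\to-\infty$ as $t\to+\infty$.
\end{theorem}

Such data exist, see Section~\ref{secOSC}. By reversing the direction of the drift infinitely many times, we obtain the following result.

\begin{theorem}\label{thmOSC}
Assume that $\Lambda(f)=+\infty$. Let $J\subset\R$ be a closed interval containing $0$ in its interior, and let $\eps>0$. There is a unimodal threshold datum $u_0\in C_0(\R)$, with $\|u_0-Q\|_{L^\infty(\R)}\le\eps$, such that
$$\omega(u)=\begin{cases}\{Q(\cdot-a):a\in J\}&\text{if $J$ is bounded},\\ \{Q(\cdot-a):a\in J\}\cup\{0\}&\text{if $J$ is unbounded}.\end{cases}$$
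If $J$ is bounded, then $u(t,x)\to0$ as $|x|\to\infty$ uniformly in $t\ge0$.
\end{theorem}

By translation, every closed interval with nonempty interior occurs. Theorems~\ref{thmCV} and~\ref{thmOSC} give the announced criterion.

\begin{corollary}
Under~\eqref{f1}--\eqref{f2}, all solutions of~\eqref{eq} with $0\le u_0\in C_0(\R)$ are convergent if and only if $\Lambda(f)<+\infty$.
\end{corollary}

For example, let $\gamma\ge1$ and
$$f(s)=e^{-s^{-\gamma}}\,(s-\tfrac12)(1-s),\qquad f(0)=0.$$
This function is $C^\infty$ and satisfies~\eqref{f1}--\eqref{f2}. Its mass is positive because $e^{-s^{-\gamma}}/s$ increases in $(0,1)$. All solutions with nonnegative data in $C_0(\R)$ converge if $\gamma<2$, and some do not if $\gamma\ge2$.

\subsection{Discussion}

The form of~\eqref{Lambda} has a heuristic explanation, which is not used in the proofs. The quantity $H=\frac12u_x^2-W(u)$ satisfies $H_x=u_tu_x$, so the velocity of a bump is proportional to the difference between the values of $H$ on its two sides. On a side where $u$ is close to the tail of $Q$, $H$ is negligible. On a side where $u_0$ vanishes, diffusion has to build this tail. At time $t$ it has done so down to a level $s(t)$ with $\ln|f(s(t))|\approx-\ln t$, and below that level $u$ has slope of order $s(t)/\sqrt t$. The bump is thus pushed by a force of order $s(t)^2/t$, which is integrable in time exactly when $\Lambda(f)<+\infty$.

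Several ingredients come from earlier work. The comparison with periodic steady states in Section~\ref{secTHR} follows~\cite{DM,MP1,PP2}, and the use of the instability of $Q$ to prove sharpness goes back to~\cite{DM,P11}. Localized energy estimates for solutions of infinite energy were developed in~\cite{GS}. The defect $u_x+\sqrt{2W(u)}$ used in Section~\ref{secNON} is classical in the theory of phase transitions and is an instance of the shape defect function of~\cite{AHR}. Successive modifications of the data far from the origin were used in~\cite{P15,P16}. A drift of ground states caused by a boundary was studied in~\cite{CLZG}. The new points are the upper and lower bounds for the total force exerted by the tails, which give the same integral condition, and the control of the range of the oscillation.

We do not determine what replaces the criterion when~\eqref{f2} fails, or when $f$ has more zeros.

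\medskip
\noindent\textbf{Outline of the paper.} Section~\ref{secTHR} contains the proof of Proposition~\ref{proTHR}. In Section~\ref{secCV} we estimate the motion of the center and prove Theorem~\ref{thmCV}. Theorems~\ref{thmDRIFT} and~\ref{thmOSC} are proved in Section~\ref{secNON}. The standard facts that we use are stated in the Appendix.

\section{Threshold solutions: proof of Proposition~\ref{proTHR}}\label{secTHR}

Fix $\theta_1\in(\theta,\theta^*)$ and the corresponding length $\ell$ in Proposition~\ref{proSTD}(ii).

\begin{lemma}\label{lemLIM}
Let $u$ be a threshold solution, $t_n\to+\infty$ and $x_n\in\R$. If $u(t_n+\cdot,x_n+\cdot)\to U$ in $C^{1,2}_{\rm loc}(\R^2)$, then $U\equiv0$ or $U\equiv Q(\cdot-a)$ for some $a\in\R$.
\end{lemma}

\begin{proof}
We have $0\le U\le1$. Since $u$ does not propagate, no set $\{U(t,\cdot)>\theta_1\}$ contains a closed interval of length $\ell$.

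\medskip
\noindent\emph{Step 1: $U_x^2\ge2W(U)$.} The open set $\mathcal O=\{(s,p):0<s<\theta^*,\ p^2<2W(s)\}$ consists of the point $(\theta,0)$ and of the orbits of positive nonconstant periodic steady states, which oscillate around $\theta$. If the claim fails, we may assume after a shift that $(U,U_x)(0,0)\in\mathcal O$. We may also assume that this point is not $(\theta,0)$. Indeed, $u(t_n,\cdot)$ takes values below $\theta/2$ for large $n$, so otherwise we can move $x_n$ until $(u,u_x)(t_n,x_n)$ is at a fixed small distance from $(\theta,0)$, and extract a new limit.

Let $\psi$ be the periodic steady state with $(\psi,\psi')(0)=(U,U_x)(0,0)$. Along a subsequence, $x_n$ converges to some $a$ modulo the period of $\psi$. By Proposition~\ref{proSTD}(i), for large $t$ the function $u-\psi(\cdot-a)$ is negative near $x=\pm\infty$. By Proposition~\ref{proZERO}(i), all its zeros are simple for large $t$. Its shifts by $(t_n,x_n)$ converge to $U-\psi$, which has a multiple zero at the origin. Proposition~\ref{proZERO}(ii) gives $U\equiv\psi$. The number of zeros of $u(t_n,\cdot)-\theta$ then tends to infinity. This is impossible, since that number is finite and nonincreasing in time.

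\medskip
\noindent\emph{Step 2: conclusion.} Assume that $U\not\equiv0$, so that $U>0$. By Step~1, $U_x\ne0$ wherever $U<\theta^*$, and $U(t,\cdot)$ cannot have a limit in $(0,\theta^*)$ at $\pm\infty$. Hence $\{U(t,\cdot)>\theta_1\}$ is a nonempty interval of length at most $\ell$, and on each side of it $U(t,\cdot)$ tends monotonically to $0$. On these two tails, $0\le\frac12U_x^2+W(U)\le U_x^2\le C|U_x|$. Therefore, for $s\le\theta_1$, the set $\{U\le s\}$ contributes at most $2Cs$ to
$$E(t)=\int_\R\big(\tfrac12U_x^2+W(U)\big)\,dx.$$
In particular $E$ is bounded. Since $U_x(t,\pm\infty)=0$, we have $E(t)-E(t')=\int_t^{t'}\!\int_\R U_t^2$, and so $U_t\in L^2(\R^2)$.

Let $\tau_n\to+\infty$ or $\tau_n\to-\infty$, and let $y_n$ be a maximum point of $U(\tau_n,\cdot)$. Any limit of $U(\tau_n+\cdot,y_n+\cdot)$ is a steady state with values in $[0,1]$, different from $1$, whose maximum is attained at $0$ and is at least $\theta^*$. A solution of the stationary equation with a maximum in $(\theta^*,1)$ reaches $0$ with nonzero slope. So the limit is $Q$. The bound on the tails then gives $E(\tau_n)\to\int_\R Q'^2$. Thus $E(-\infty)=E(+\infty)$ and $U_t\equiv0$, and $U$ is a translate of $Q$.
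\end{proof}

\begin{proof}[Proof of Proposition~\ref{proTHR}]
(i) By Proposition~\ref{proSTD}, the set $\{u(t,\cdot)\ge\theta\}$ is nonempty, and bounded locally uniformly in $t$. So peaks exist. By Lemma~\ref{lemLIM}, for large $t$ the solution is $C^2_{\rm loc}$-close to $Q$ around each peak, and $u_t\to0$ uniformly. Then $u_{tx}\to0$ uniformly by~\eqref{smooth}. Since $Q(0)>\theta$ and $Q''(0)<0$, the implicit function theorem shows that the peaks form a fixed finite number of $C^1$ curves, with
\begin{equation}\label{xidot}
\dot\xi_j=-\frac{u_{tx}}{u_{xx}}(t,\xi_j(t))\to0.
\end{equation}
Their mutual distances diverge because $Q$ has only one critical point, which is nondegenerate.

(ii) If $k=1$ and $|x_n-\xi(t_n)|\to\infty$, the limit in Lemma~\ref{lemLIM} is $0$, since otherwise there would be a second peak. This gives~\eqref{bump}. Unimodality is preserved by Proposition~\ref{proCROSS}, and it forces $k=1$.

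(iii) The quadratic form $\int_\R(\psi'^2-f'(Q)\psi^2)$ vanishes at $\psi=|Q'|\in H^1(\R)$. This function is not $C^1$, so it is not a minimizer, and the form takes negative values. Hence, for large $R$, the principal Dirichlet eigenfunction $\psi>0$ in $(-R,R)$ satisfies $\psi''+f'(Q)\psi=\lambda\psi$ with $\lambda>0$. By~\eqref{f2}, $f'(Q)\le0$ near $\pm R$. So there is $\kappa\in(0,\psi(0))$ such that $\kappa f'(Q)\le\lambda\psi/2$ in $(-R,R)$. Let $\Omega$ be the component of $\{\psi>\kappa\}$ containing $0$. Then $\chi=\psi-\kappa$ is positive in $\Omega$, vanishes on $\partial\Omega$, and satisfies $\chi''+f'(Q)\chi\ge\lambda\kappa/2$ in $\Omega$.

Suppose that $\varphi=\tilde u-u\not\equiv0$, so that $\varphi>0$ for $t>0$. By~\eqref{bump} and $u\le\tilde u$, the distance between the two centers tends to $0$, and $\varphi\to0$ uniformly. Moreover $\varphi_t=\varphi_{xx}+c\varphi$, where $c(t,\xi(t)+\cdot)\to f'(Q)$ uniformly. Integrating by parts, we obtain for large $t$
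$$\frac{d}{dt}\int_\Omega\varphi(t,\xi(t)+z)\chi(z)\,dz\ge\int_\Omega\varphi\,\big(\chi''+c\chi-\dot\xi\chi'\big)\,dz\ge0.$$
The integral on the left is positive and tends to $0$, a contradiction.
\end{proof}

\section{Convergence: proof of Theorem~\ref{thmCV}}\label{secCV}

\subsection{Motion of the center}\label{secMOT}

In this subsection $u$ is a single-bump threshold solution, and $\Lambda(f)$ may be finite or infinite. We write
$$z=x-\xi(t),\quad q(t,x)=Q(z),\quad v=u-q,\quad m=\int_\R Q'^2,$$
$$e=\tfrac12u_x^2+W(u),\qquad H=\tfrac12u_x^2-W(u),\qquad h(t)=H(t,\xi(t)).$$
Then $H_x=u_tu_x$, $e_t=(u_tu_x)_x-u_t^2$, and
\begin{equation}\label{veq}
v_t=v_{xx}+f(u)-f(q)+\dot\xi q_x.
\end{equation}
Fix $z_0>0$ with $Q(z_0)=s_0/2$, and $t_0$ so large that $|v|<s_0/4$ for $t\ge t_0$. Set
$$\delta(t)^2=\dot\xi(t)^2+h(t)^2+\int_{|z|\le z_0}u_t^2\,dx.$$
At $z=0$ we have $v_x=0$. We also have $|v|\le C|h|$ there, because $h=W(\theta^*)-W(\theta^*+v)$ and $f(\theta^*)>0$. Since $v_{xx}=u_t+O(|v|)$, Gronwall's lemma in $x$ gives, after increasing $t_0$,
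\begin{equation}\label{core}
|v|+|v_x|\le C\delta(t)\quad\text{for }|z|\le z_0,\ t\ge t_0.
\end{equation}
Let $B=W(u)-W(q)-W'(q)v$ and $G=(f(q)-f(u))v$. As $W$ is convex in $[0,s_0]$,
\begin{equation}\label{BG}
0\le B\le G\ \text{ for }|z|\ge z_0,\qquad |B|+|G|\le C\delta^2\ \text{ for }|z|\le z_0.
\end{equation}
Finally, $W'(q)=q_{xx}$ and $2W(q)=q_x^2$ yield
\begin{equation}\label{eH}
e=q_x^2+(q_xv)_x+\tfrac12v_x^2+B,\qquad H=q_xv_x-q_{xx}v+\tfrac12v_x^2-B.
\end{equation}

\begin{proposition}\label{proMOT}
Let $u$ be a single-bump threshold solution.
\begin{itemize}
\item[(i)] One has $\int_{t_0}^\infty\delta^2<+\infty$ and $\int_{t_0}^t|\dot\xi|\le Ct^{1/4}$.
\item[(ii)] If $\Lambda(f)<+\infty$, then $\xi(t)$ has a finite limit.
\item[(iii)] If $u_0-Q\in L^2(-\infty,0)$, then $\int_{t_0}^th+\frac m2\xi(t)$ has a finite limit. If $u_0-Q\in L^2(\R)$, then $\xi(t)$ has a finite limit.
\end{itemize}
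\end{proposition}

\begin{proof}
Let $T$ be large, and let $I_k=[T-kT/10,\,2T+kT/10]$ for $0\le k\le6$. In Steps~1--3 we put the origin of $x$ at $\xi(T)$. The constants do not depend on $T$. Cutoff functions have the form $\chi=\alpha(t)\beta(x)$ with $0\le\alpha,\beta\le1$, and their derivatives are of the order of the inverse length of the transition intervals. The identity for $e_t$ gives, for any constant $E_0$,
\begin{equation}\label{energy}
\iint u_t^2\chi^2\le4\int\alpha\alpha'\Big(\int e\beta^2\,dx-E_0\Big)dt+4\iint u_x^2\chi_x^2.
\end{equation}

\noindent\emph{Step 1: estimates at the scale $T$.} Since $\dot\xi\to0$, we have $|\xi|\le T/2$ in $I_6$. Take $\chi=1$ on $I_5\times[-2T,2T]$, with support in $I_6\times[-3T,3T]$. Multiplying~\eqref{eq} by $u\chi^2$ gives
$$\iint\big(\tfrac12u_x^2-uf(u)\big)\chi^2\le\iint u^2\big(|\chi_t|+2\chi_x^2\big)\le CT.$$
By~\eqref{f2}, $0\le W(u)\le-uf(u)$ for $|z|\ge z_0$. Hence
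\begin{equation}\label{rough0}
\int_{I_5}\int_{-2T}^{2T}\big(u_x^2+|W(u)|\big)\le CT.
\end{equation}
Next take $\chi=1$ on $I_4\times[-T,T]$, with support in $I_5\times[-2T,2T]$. Then~\eqref{energy} with $E_0=0$ gives $\int_{I_4}\int_{-T}^Tu_t^2\le C$. Moreover $\frac d{dt}\int e\beta^2\le\int u_x^2\beta'^2\le C/T$, and~\eqref{rough0} provides a time in $[T/2,3T/5]$ at which $\int e\beta^2\le C$. Thus
\begin{equation}\label{rough1}
\int_{-T}^T\big(u_x^2+|W(u)|\big)\,dx\le C\quad\text{for }t\in I_4.
\end{equation}
In particular $|H|\le C/T$ at some point of $[-T,T]$, so that $|h|\le C/T+C\|u_t\|_{L^2(-T,T)}$. Together with~\eqref{xidot} and~\eqref{smooth}, this yields
\begin{equation}\label{rough2}
\int_{I_3}\delta^2\le C.
\end{equation}
It follows that $|\xi|\le C\sqrt T$ in $I_3$. We can therefore fix $K$, independent of $T$, such that $\{|z|\le3\sqrt T\}\subset[-r,r]$ for $t\in I_3$, where $r=K\sqrt T$.

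Define $s_T\in(0,s_0)$ and $N$ by
$$W(s_T)=T^{-1/4},\qquad N=s_T\,T^{1/4}.$$
Since $W(s)\le Cs^2$, we have $cT^{1/8}\le N\le T^{1/4}$. By~\eqref{rough1}, the set $\{|x|\le T:u>s_T\}$ has measure at most $CT^{1/4}$. So does $\{Q>s_T\}$, because $W(Q)\in L^1(\R)$. Consequently
\begin{equation}\label{L2}
\int_{-3r}^{3r}(q^2+v^2)\,dx\le CN^2\quad\text{for }t\in I_3,
\end{equation}
and $Q(\sqrt T/4)\le s_T$. The functions $|Q'|$ and $Q''=|f(Q)|$ are nonincreasing in $[z_0,+\infty)$. Hence $|Q'(z)|\le2Q(z/2)/z$ and $Q''(z)\le8Q(z/4)/z^2$ for $z\ge4z_0$, and
\begin{equation}\label{tail}
\int_{|z|\ge\sqrt T}Q'^2\le\frac{CN^2}{T},\qquad\int_{|z|\ge\sqrt T}Q''^2\le\frac{CN^2}{T^2}.
\end{equation}

\noindent\emph{Step 2: estimates at the scale $\sqrt T$.} Take $\chi=1$ on $I_2\times[-2r,2r]$, with support in $I_3\times[-3r,3r]$, so that $|\chi_t|+\chi_x^2\le C/T$. Multiplying~\eqref{veq} by $v\chi^2$, we obtain
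\begin{align*}
\iint(v_x^2+G)\chi^2&=\iint\Big(v^2\chi\chi_t-2vv_x\chi\chi_x-\dot\xi q\,(v_x\chi^2+2v\chi\chi_x)\Big)\\
&\le\frac12\iint v_x^2\chi^2+C\int_{I_3}\int_{-3r}^{3r}\Big(\frac{v^2}T+\dot\xi^2q^2\Big).
\end{align*}
By~\eqref{BG},~\eqref{rough2} and~\eqref{L2},
\begin{equation}\label{excess}
\int_{I_2}\int_{-2r}^{2r}\big(v_x^2+|B|\big)\le CN^2.
\end{equation}
Now take $\chi=1$ on $I_1\times[-r,r]$, with support in $I_2\times[-2r,2r]$. By~\eqref{eH},~\eqref{L2} and~\eqref{tail},
$$\Big|\int e\beta^2\,dx-m\Big|+\int_{r\le|x|\le2r}u_x^2\,dx\le C\int_{-2r}^{2r}\big(v_x^2+|B|\big)\,dx+\frac{CN^2}T.$$
We insert this in~\eqref{energy} with $E_0=m$. Using~\eqref{excess}, and then~\eqref{xidot} and~\eqref{smooth}, we get
\begin{equation}\label{diss}
\int_{I_1}\int_{-r}^ru_t^2+\int_T^{2T}\dot\xi^2\le\frac{CN^2}T\le\frac C{\sqrt T},\qquad\int_T^{2T}|\dot\xi|\le CN.
\end{equation}
Define $N_\pm\ge0$ by
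$$N_\pm^2=\sup_{T\le t\le2T}\int_{0\le\pm z\le3\sqrt T}v^2+\int_T^{2T}\!\!\int_{0\le\pm z\le3\sqrt T}\big(v_x^2+|B|\big).$$
Then $N_\pm\le CN$. By~\eqref{eH},~\eqref{tail} and the Cauchy--Schwarz inequality,
\begin{equation}\label{Hout}
\int_T^{2T}\!\!\int_{\sqrt T\le\pm z\le3\sqrt T}|H|\le CNN_\pm.
\end{equation}
Let $\bar H(t)$ be the mean value of $|H|$ over $\sqrt T\le z\le2\sqrt T$. We have $\bar H\le C/\sqrt T$ by~\eqref{rough1}, and $\int_T^{2T}\bar H\le C$ by~\eqref{Hout}. Since $|h|\le\bar H+C\|u_t\|_{L^2(-r,r)}$, we conclude that $\int_T^{2T}\delta^2\le C/\sqrt T$. Summing this bound and the second one in~\eqref{diss} over $T=2^n$ proves~(i).

\medskip
\noindent\emph{Step 3: balance of forces on each side.} Let $0\le\eta\le1$ be smooth, equal to $1$ in $[-1,1]$ and supported in $[-2,2]$. Set $\zeta(t,z)=\eta(z/\sqrt t)$ and
$$A_\pm(t)=\int_{\pm z>0}v(t,\xi(t)+z)\,Q'(z)\,\zeta(t,z)\,dz.$$
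By~\eqref{bump} and $Q'\in L^1(\R)$, $A_\pm(t)\to0$. The time derivative of $v$ at fixed $z$ is $u_t+\dot\xi u_x$, and
\begin{equation}\label{mom}
(u_t+\dot\xi u_x)\,q_x=H_x+\dot\xi q_x^2-(u_t-\dot\xi q_x)\,v_x.
\end{equation}
Hence
\begin{equation}\label{balance}
A_\pm'=\mp h+\frac m2\dot\xi+\mathcal R_\pm,
\end{equation}
where
$$\mathcal R_\pm=\int_{\pm z>0}\Big(-H\zeta_z-(u_t-\dot\xi q_x)v_x\zeta+vq_x\zeta_t-\dot\xi q_x^2(1-\zeta)\Big)dz.$$
For $T\le t\le2T$, the derivatives of $\zeta$ are supported in $\sqrt T\le|z|\le3\sqrt T$, and $|\zeta_t|+\zeta_z^2\le C/T$. We integrate the absolute values of the four terms over $[T,2T]$. The first three give at most $CNN_\pm/\sqrt T$, by~\eqref{Hout},~\eqref{diss} and~\eqref{tail} respectively. The last one gives at most $CN^3/T\le CN/\sqrt T$. Thus
\begin{equation}\label{rem}
\int_T^{2T}|\mathcal R_\pm|\le\frac{CN(N_\pm+1)}{\sqrt T}\le Cs_T^2.
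\end{equation}

\noindent\emph{Step 4: proof of (ii).} By~\eqref{f2},
\begin{equation}\label{Wf}
\tfrac s2\,|f(\tfrac s2)|\le W(s)\le s\,|f(s)|\quad\text{for }0\le s\le s_0.
\end{equation}
So $\Lambda(f)$ is finite if and only if $\int_0^{s_0}s|\ln W(s)|\,ds$ is finite. In that case, for a large $n_0$,
$$\sum_{n\ge n_0}s_{2^n}^2=\int_0^{s_0}2s\,\#\{n\ge n_0:W(s)<2^{-n/4}\}\,ds\le C\int_0^{s_0}s\,|\ln W(s)|\,ds<+\infty.$$
Hence $\mathcal R_\pm$ are integrable. Adding the two identities~\eqref{balance} shows that $\xi$ converges.

\medskip
\noindent\emph{Step 5: proof of (iii).} Let $Y(t)=\int_{z<0}v^2$. By Proposition~\ref{proSTD}(i) applied to $u$ and $Q$, and since $Q'\in L^2(\R)$, $Y(t_0)$ is finite. Multiply~\eqref{veq} by $v$ and integrate over $z<0$. This is justified by inserting the weight $e^{\eps z}$ and letting $\eps\to0$. Since $v_x=0$ at $z=0$, we get
$$\frac12Y'+\int_{z<0}(v_x^2+G)\le C|\dot\xi|$$
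in integrated form. By~\eqref{BG} and~(i), $N_-^2\le CT^{1/4}$. The first inequality in~\eqref{rem} now gives $\int_T^{2T}|\mathcal R_-|\le CT^{-1/8}$. So $\mathcal R_-$ is integrable, and the first assertion follows from~\eqref{balance}. If $u_0-Q\in L^2(\R)$, then $\mathcal R_+$ is integrable as well, and $\xi$ converges.
\end{proof}

\subsection{Proof of Theorem~\ref{thmCV}}

We write $g\prec\tilde g$ if there is no pair $x<y$ with $\tilde g(x)>g(x)$ and $\tilde g(y)<g(y)$. This relation is preserved by~\eqref{eq}, see Proposition~\ref{proCROSS}.

\begin{proof}[Proof of Theorem~\ref{thmCV}]
Let $u$ be a threshold solution. By~\eqref{bump} and Proposition~\ref{proMOT}(ii), it suffices to show that $u$ has a single bump. After a shift in time, $u_0$ is Lipschitz continuous with a constant less than some $L$. Choose $s_*\in(0,\theta)$ and $x_0$ such that $u_0\le s_*$ in $[x_0,+\infty)$, and consider the unimodal functions
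$$\tilde u_0(x)=\min\big\{L(x-x_0)_+,\ 1,\ s_*+(x_0+\mu-x)_+\big\},\qquad\mu\ge0.$$
The corresponding solution $\tilde u$ goes extinct if $\mu=0$ and propagates if $\mu$ is large. Both behaviors are open, so we can fix $\mu$ such that $\tilde u$ is a threshold solution. It has a single bump, hence it converges uniformly to some $Q(\cdot-a)$.

By construction, $u_0\prec\tilde u_0(\cdot-b)$ for all $b\ge0$. Therefore $u(t,\cdot)\prec\tilde u(t,\cdot-b)$ for all $t$. Suppose that the last peak of $u$ satisfies $\xi_k(t_n)\to+\infty$ for some $t_n\to+\infty$. For large $n$ and all $b\in[0,\ell]$, we have $\tilde u(t_n,\cdot-b)<u(t_n,\cdot)$ at $\xi_k(t_n)$, hence $\tilde u(t_n,\cdot-b)\le u(t_n,\cdot)$ on the left of this point. In particular
$$u(t_n,a+b)\ge\tilde u(t_n,a)>\theta_1\quad\text{for all }b\in[0,\ell].$$
Then $u$ propagates, a contradiction. So $\xi_k$ is bounded from above. By reflection, $\xi_1$ is bounded from below. Proposition~\ref{proTHR}(i) now forces $k=1$.
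\end{proof}

\section{Drift and non-convergence: proofs of Theorems~\ref{thmDRIFT} and~\ref{thmOSC}}\label{secNON}

\subsection{Proof of Theorem~\ref{thmDRIFT}}

We first express the force exerted by the thin tail as a nonnegative integral. We then bound it from below, level by level, in terms of the mass that has crossed each level.

\begin{proof}[Proof of Theorem~\ref{thmDRIFT}]
We keep the notations of Section~\ref{secMOT}. By unimodality and the strong maximum principle, $u_x<0$ for $z>0$ and $t>t_0$. Since $u_0$ vanishes near $+\infty$, the functions $u$, $u_x$ and $u_t$ have Gaussian decay as $x\to+\infty$, locally uniformly in $t$. For $0\le s\le s_0$, set
$$w(s)=\sqrt{2W(s)},\qquad\Gamma(s)=\int_0^sw.$$
Then $w'=|f|/w$ is positive in $(0,s_0]$. It is bounded because $(f^2)'\le CW'$.

\medskip
\noindent\emph{Step 1: the force.} For $z\ge z_0$, let $\sigma=u_x+w(u)$. Direct computations give
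$$\partial_t\Gamma(u)=\big(w(u)\sigma\big)_x-w'(u)\sigma^2,\qquad-w(u)\sigma=H-\tfrac12\sigma^2.$$
Define
$$F(t)=\int_{z>z_0}w'(u)\,\sigma^2\,dx\ge0.$$
Since $Q'=-w(Q)$ in $[z_0,+\infty)$, estimate~\eqref{core} shows that $\sigma=O(\delta)$ and $\Gamma(u)=\int_{z_0}^\infty Q'^2+O(\delta)$ at $z=z_0$. Hence
$$\frac d{dt}\int_{z>z_0}\Gamma(u)\,dx=H|_{z=z_0}-\dot\xi\int_{z_0}^\infty Q'^2-F+O(\delta^2).$$
On the other hand,~\eqref{mom} and~\eqref{core} give
$$\frac d{dt}\int_{0<z<z_0}vq_x\,dx=H|_{z=z_0}-h+\dot\xi\int_0^{z_0}Q'^2+O(\delta^2).$$
We subtract these identities and integrate in time. Since $\Gamma\ge0$ and $\delta^2$ is integrable,
$$\int_{t_0}^th-\frac m2\xi(t)\ge\int_{t_0}^tF-C.$$
By Proposition~\ref{proMOT}(iii), it follows that
\begin{equation}\label{drift}
m\,\xi(t)\le C-\int_{t_0}^tF.
\end{equation}

\noindent\emph{Step 2: $F$ is not integrable.} Let $s_1=s_0/4$. For $0<s\le s_1$, let $X(t,s)>\xi(t)+z_0$ be the point on the right of the center where $u=s$, and let $p(t,s)=-u_x(t,X(t,s))>0$. The change of variable $s=u$ gives
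\begin{equation}\label{Flevel}
F(t)\ge\int_0^{s_1}\frac{(p(t,s)-w(s))^2}{p(t,s)}\,w'(s)\,ds.
\end{equation}
The function
$$M(t,s)=\int_0^sX(t,s')\,ds'=sX(t,s)+\int_{X(t,s)}^\infty u\,dx$$
satisfies $M(t_0,s)\le C$ and
$$\partial_tM=\int_X^\infty u_t\,dx=p+\int_X^\infty f(u)\,dx\le p.$$
Here and below the constants do not depend on $s$.

Fix $s\in(0,s_1]$, and set
$$\tau=\Big(\frac s{40\,w(s)}\Big)^2,\qquad b=\min_{[t_0,t_0+\tau]}\xi.$$
By Proposition~\ref{proMOT}(i), $b\ge-\sqrt\tau/10-C$. In the region $t_0<t\le t_0+\tau$, $x\ge\xi(t)$, consider
$$\underline u(t,x)=\frac s2\operatorname{erfc}\Big(\frac{x-b}{2\sqrt{t-t_0}}\Big)+f\Big(\frac s2\Big)(t-t_0).$$
We have $\underline u\le s/2$. Where $\underline u>0$, assumption~\eqref{f2} gives $\underline u_t-\underline u_{xx}=f(s/2)\le f(\underline u)$. Also $\underline u<u$ near $x=\xi(t)$, and $\underline u\to0$ as $t\to t_0$ for $x>\xi(t_0)$. The comparison principle yields $u\ge\underline u$ in this region.

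By~\eqref{Wf}, $|f(s/2)|\tau\le s/1600$. Since $\operatorname{erfc}(1/2)>0.47$, we get $\underline u(t_0+\tau,b+\sqrt\tau)>s/5$. Hence $X(t_0+\tau,s')\ge b+\sqrt\tau$ for $s'\le s/5$. This is also trivially true if $b+\sqrt\tau<\xi(t_0+\tau)$. For the other values $s'\le s$, we have $X(t_0+\tau,s')\ge b$. Therefore
$$M(t_0+\tau,s)\ge sb+\frac{s\sqrt\tau}5\ge\frac{s\sqrt\tau}{10}-C.$$
Using $(p-w)^2/p\ge p-2w$, we deduce that
$$\int_{t_0}^\infty\frac{(p-w)^2}p\,dt\ge\int_{t_0}^{t_0+\tau}(p-2w)\,dt\ge\frac{s\sqrt\tau}{10}-2w(s)\tau-C=\frac{s^2}{800\,w(s)}-C.$$
By~\eqref{Flevel} and Tonelli's theorem,
$$\int_{t_0}^\infty F\ge\frac1{800}\int_0^{s_1}s^2\,\frac{w'(s)}{w(s)}\,ds-C=\frac1{800}\int_0^{s_1}s\ln\frac{W(s_1)}{W(s)}\,ds-C.$$
The last integral is infinite by~\eqref{Wf}, since $\Lambda(f)=+\infty$. The conclusion follows from~\eqref{drift}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmOSC}}\label{secOSC}

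We need a notion of position that is defined at all positive times. Let $g$ be a unimodal threshold datum and $u$ its solution. For $t>0$, the set $\{u(t,\cdot)>\theta\}$ is a bounded interval $(X_-(t),X_+(t))$. It is nonempty, since otherwise $\sup u<\theta$ at later times. The zeros of $u(t,\cdot)-\theta$ are isolated, so $u<\theta$ outside $[X_-,X_+]$. Hence $X_\pm$ depend continuously on $(t,g)$. Let $\rho>0$ satisfy $Q(\rho)=\theta$, and set
$$\lxi_g=\min(X_-+\rho,\,X_+-\rho),\qquad\uxi_g=\max(X_-+\rho,\,X_+-\rho).$$
By~\eqref{bump}, both functions equal $\xi(t)+o(1)$ as $t\to+\infty$. Moreover, for two such data,
\begin{equation}\label{order}
g\prec\tilde g\quad\Longrightarrow\quad\lxi_g(t)\le\uxi_{\tilde g}(t)\ \text{ for all }t>0.
\end{equation}
Indeed, otherwise $\tilde X_-<X_-$ and $\tilde X_+<X_+$. Then $\tilde u>u$ at $\tilde X_-$ and $\tilde u<u$ at $X_+$, contrary to Proposition~\ref{proCROSS}.

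Let $\mathcal A$ be the set of unimodal threshold data $g$ such that $g(0)=\max g=\theta^*$ and $g$ coincides with a translate of $Q$ near $-\infty$ and with a translate of $Q$ near $+\infty$. It contains $Q$. By Proposition~\ref{proMOT}(iii), for $g\in\mathcal A$ the center converges to a limit $a(g)$.

\begin{lemma}\label{lemSTEP}
Assume that $\Lambda(f)=+\infty$. Let $g\in\mathcal A$, $T>0$, $\eta>0$ and $b<\inf_{t\ge T}\uxi_g(t)$. There is $\hat g\in\mathcal A$ such that
$$\|\hat g-g\|_{L^\infty(\R)}\le\eta,\qquad\inf_{t\ge T}\uxi_{\hat g}(t)=b,\qquad\lxi_{\hat g}\le\uxi_g\ \text{ in }(0,+\infty).$$
In particular $b\le a(\hat g)\le a(g)$.
\end{lemma}

\begin{proof}
\emph{Step 1: a family of threshold data.} We make the right tail thinner and compensate by widening the bump. Let $R>0$ and $\kappa(x)=\min\{1,(R+1-x)_+\}$. For $r\in[0,+\infty]$ and $\nu\ge0$, define
$$g_{r,\nu}(x)=\begin{cases}g(\min\{x+\nu,0\}),&x\le0,\\ \max\{g(x+r),\,\kappa(x)g(x)\},&x\ge0,\end{cases}$$
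with $g(+\infty)=0$. These functions are unimodal and depend continuously on $(r,\nu)$ in the uniform norm. They are nonincreasing in $r$ and nondecreasing in $\nu$, and distinct values of $\nu$ give distinct functions.

The datum $g_{r,0}\le g$ does not propagate, whereas $g_{r,\nu}$ does for $\nu\ge\ell$. By openness and Proposition~\ref{proTHR}(iii), there is exactly one $\nu(r)\ge0$ such that $g^r:=g_{r,\nu(r)}$ is a threshold datum. Smaller values of $\nu$ give extinction and larger ones give propagation. It follows that $\nu(r)$ is nondecreasing and continuous in $[0,+\infty]$. We have $g^0=g$, and $g^r\in\mathcal A$ for finite $r$. The datum $g^\infty$ satisfies the hypotheses of Theorem~\ref{thmDRIFT}.

For each $\nu>0$ the datum $g_{0,\nu}$ propagates, and $\|g_{\infty,\nu}-g_{0,\nu}\|_{L^\infty(\R)}\le g(R)$. Thus $\nu(+\infty)\to0$ as $R\to+\infty$. We fix $R$ so large that $\|g^r-g\|_{L^\infty(\R)}\le\eta$ for all $r$.

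Let $r<r'<+\infty$ and $d=r'-r$. From the definition, $g_{r',\nu+d}\ge g_{r,\nu}(\cdot+d)$, whence $\nu(r')\le\nu(r)+d$. Consequently $g^{r'}-g^r(\cdot+d)$ is nonpositive in $(-\infty,-d]$, nondecreasing in $[-d,0]$ and nonnegative in $[0,+\infty)$. Also $g^r-g^{r'}$ is nonpositive in $(-\infty,0]$ and nonnegative in $[0,+\infty)$. Thus
\begin{equation}\label{chain}
g^r(\cdot+d)\prec g^{r'}\quad\text{and}\quad g^{r'}\prec g^r.
\end{equation}

\noindent\emph{Step 2: choice of $r$.} The function $S(r)=\inf_{t\ge T}\uxi_{g^r}(t)$ is upper semicontinuous in $[0,+\infty]$. We have $S(0)>b$, and $S(+\infty)=-\infty$ by Theorem~\ref{thmDRIFT}. So $S(r)<b$ for some finite $r$.

We claim that $S$ is also lower semicontinuous at each finite $r$. Given $\eps'>0$, choose $T'>T$ such that $\lxi_{g^r}\ge\uxi_{g^r}-\eps'$ in $[T',+\infty)$. By~\eqref{order} and~\eqref{chain}, for every finite $r'$,
$$\uxi_{g^{r'}}(t)\ge\lxi_{g^r}(t)-|r'-r|\ge S(r)-\eps'-|r'-r|\quad\text{for }t\ge T'.$$
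In $[T,T']$, $\uxi_{g^{r'}}\to\uxi_{g^r}$ uniformly as $r'\to r$. The claim follows.

Hence $S(r)=b$ for some finite $r$, and we take $\hat g=g^r$. The inequality $\lxi_{\hat g}\le\uxi_g$ follows from~\eqref{order} and $g^r\prec g^0$.
\end{proof}

By reflection, the lemma has a counterpart for $b>\sup_{t\ge T}\lxi_g(t)$. Its conclusions are $\sup_{t\ge T}\lxi_{\hat g}(t)=b$, $\uxi_{\hat g}\ge\lxi_g$ and $a(g)\le a(\hat g)\le b$.

\begin{proof}[Proof of Theorem~\ref{thmOSC}]
Choose numbers $\dots<b_3<b_1<b_0=0<b_2<b_4<\dots$ with $b_{2n+1}\to\inf J$ and $b_{2n}\to\sup J$. We construct data $g_n\in\mathcal A$ such that $a_n=a(g_n)$ lies in the convex hull of $b_0,\dots,b_n$. Start with $g_0=Q$, $T_{-1}=0$ and $\eta_{-1}=\eps$.

Suppose that $g_n$ is known. Choose $T_n\ge T_{n-1}+1$ so large that
\begin{itemize}
\item[(a)] in $[T_n,+\infty)$, both $\lxi_{g_n}$ and $\uxi_{g_n}$ are within $\min\{2^{-n},|b_{n+1}-a_n|/2\}$ of $a_n$;
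\item[(b)] if $n\ge1$, one of $\lxi_{g_n}$, $\uxi_{g_n}$ is within $2^{-n}$ of $b_n$ at some time in $[T_{n-1},T_n]$.
\end{itemize}
Condition (b) can be met because $g_n$ was obtained from Lemma~\ref{lemSTEP}, or its counterpart, with $b=b_n$ and $T=T_{n-1}$. Next choose $0<\eta_n\le\eta_{n-1}/2$ such that
\begin{itemize}
\item[(c)] for every unimodal threshold datum within $2\eta_n$ of $g_n$, the functions $X_\pm$ are within $2^{-n}$ of those of $g_n$ in $[1,T_n]$.
\end{itemize}
Define $g_{n+1}$ by applying to $g_n$, with $(T,\eta,b)=(T_n,\eta_n,b_{n+1})$, Lemma~\ref{lemSTEP} if $n$ is even and its counterpart if $n$ is odd. The hypothesis on $b$ holds by~(a), and $a_{n+1}$ lies between $a_n$ and $b_{n+1}$. This completes the induction.

The sequence $g_n$ converges uniformly to a unimodal function $0\le u_0\in C_0(\R)$, with $\|u_0-g_n\|_{L^\infty(\R)}\le2\eta_n$ for all $n$. In particular $\|u_0-Q\|_{L^\infty(\R)}\le\eps$. Since extinction and propagation are open conditions, $u_0$ is a threshold datum. Let $\xi$ be the center of its solution. Both $\lxi_{u_0}$ and $\uxi_{u_0}$ equal $\xi+o(1)$, so~(c) gives
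$$\sup_{[T_{n-1},T_n]}\big(|\lxi_{g_n}-\xi|+|\uxi_{g_n}-\xi|\big)\to0\quad\text{as }n\to+\infty.$$
For odd $n$, Lemma~\ref{lemSTEP} and~(a) then show that $b_n-o(1)\le\xi\le a_{n-1}+o(1)$ in $[T_{n-1},T_n]$. For even $n$, we get $a_{n-1}-o(1)\le\xi\le b_n+o(1)$ there. By~(b), $\xi=b_n+o(1)$ at some time of this interval. Since $\xi$ is continuous, its set of finite accumulation points as $t\to+\infty$ is exactly $J$, and $\xi$ is bounded if and only if $J$ is. All the assertions now follow from~\eqref{bump} and Proposition~\ref{proSTD}(i).
\end{proof}

\appendix
\section{Appendix}

We state here the classical facts used above. The first ones follow from the comparison principle and from interior parabolic estimates.

\begin{proposition}\label{proSTD}
Let $u$ and $\tilde u$ solve~\eqref{eq} with data in $\X$.
\begin{itemize}
\item[(i)] One has $|u-\tilde u|(t,\cdot)\le e^{Ct}e^{t\partial_{xx}}|u_0-\tilde u_0|$ and $\limsup_{t\to+\infty}\sup_\R u(t,\cdot)\le1$. Moreover $\limsup_{|x|\to\infty}u(t,x)\le y(t)$ locally uniformly in $t$, where $y'=f(y)$ and $y(0)=\limsup_{|x|\to\infty}u_0(x)$, so that $y(+\infty)=0$.
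\item[(ii)] If $\sup_\R u(t,\cdot)<\theta$ for some $t$, then $u$ goes extinct. For each $\theta_1>\theta$ there is $\ell>0$ such that $u$ propagates if $u(t,\cdot)\ge\theta_1$ in an interval of length $\ell$ for some $t$. Hence extinction and propagation are open conditions in $\X$.
\item[(iii)] The derivative $u_{tx}$ is continuous and, for $t\ge2$,
\begin{equation}\label{smooth}
|u_{tx}(t,x)|\le C\|u_t\|_{L^2((t-1,t)\times(x-1,x+1))}.
\end{equation}
\end{itemize}
\end{proposition}

For the propagation criterion, let $V$ solve $V''+V$'s stationary equation, that is $V''+f(V)=0$, with $V(0)\in(\theta^*,1)$ and $V'(0)=0$, and extend $V$ by $0$ beyond its first zeros. Every solution above a translate of $V$ propagates~\cite{AW}. As $\ell\to+\infty$, the solution with datum $\theta_1\mathbf 1_{[-\ell/2,\ell/2]}$ converges locally uniformly to the solution of $y'=f(y)$, $y(0)=\theta_1$. So it exceeds $V$ at some time if $\ell$ is large. Estimate~\eqref{smooth} is the interior estimate for the linear equation satisfied by $u_t$.

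Next we recall the properties of the zero number. Part~(i) is due to Angenent and Chen~\cite{A,C}, and part~(ii) is~\cite[Lemma~2.6]{DM}. See also~\cite[Section~2.1]{PP2}.

\begin{proposition}\label{proZERO}
Let $\varphi\not\equiv0$ be a bounded solution of $\varphi_t=\varphi_{xx}+c(t,x)\varphi$ in $(t_1,t_2)\times\R$, with $c$ bounded.
\begin{itemize}
\item[(i)] The zeros of $\varphi(t,\cdot)$ are isolated and their number is nonincreasing in $t$. If it is finite, it drops strictly across every time at which there is a multiple zero.
\item[(ii)] If $\varphi_n\to\varphi$ in $C^1_{\rm loc}$ and $\varphi=\varphi_x=0$ at some point, then for large $n$ one has $\varphi_n=\partial_x\varphi_n=0$ at points converging to it.
\end{itemize}
\end{proposition}

The last statement is the simplest case of Sturm's principle.

\begin{proposition}\label{proCROSS}
If $u_0,\tilde u_0\in\X$ and $u_0\prec\tilde u_0$, then $u(t,\cdot)\prec\tilde u(t,\cdot)$ for all $t>0$. A threshold solution with unimodal datum is unimodal at all times.
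\end{proposition}

\begin{proof}
The difference $\varphi=\tilde u-u$ solves a linear equation as in Proposition~\ref{proZERO}. The required sign property is closed under pointwise limits. So we may multiply $\varphi(0,\cdot)$ by a cutoff, solve the same linear equation, and assume that $\varphi\to0$ as $|x|\to\infty$ locally uniformly in time. Suppose that $\varphi(t,x)>0>\varphi(t,y)$ with $x<y$. By the maximum principle, each of these two points is joined to the initial line by a path in $[0,t]\times\R$ along which $\varphi$ keeps its sign. The paths end in the opposite order, so they intersect, which is impossible.

If $u_0$ is unimodal, then $u_0\prec u_0(\cdot-a)$ for all $a>0$. The same holds at time $t$, so there is no pair $x<y$ with $u_x(t,x)<0<u_x(t,y)$. Since a threshold solution attains its maximum, it is unimodal.
\end{proof}

\end{document}
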